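\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\iip}[2]{(\!(#1,#2)\!)_{\gamma,\nu}}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the sharp hypocoercive estimates\\
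for the generalized Langevin equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the regularization and decay estimates of
Pavliotis, Stoltz and Vaes for the generalized Langevin equation with
Ornstein--Uhlenbeck noise, including the sharp rate
$\min(\gamma,\gamma^{-1},\gamma\nu^{-4})$. We exhibit three directional derivatives of
the solution, each of which satisfies a damped scalar equation. Summing their energy
estimates gives one differential inequality, and both results follow from it. No matrix
inequality has to be solved and no parameter regimes have to be distinguished. Finally,
we use the same idea to improve the known resolvent bound for harmonic noise.
\end{abstract}

\section{Introduction}

The \emph{generalized Langevin equation} (GLE) models a particle coupled to a heat bath
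whose response is not instantaneous~\cite{Mori,Zwanzig}. In dimension one and for an
exponential memory kernel, it reads
\begin{equation}\label{eq:gle}
  \ddot q=-V'(q)-\frac{\gamma}{\nu^2}\int_0^t \e^{-(t-s)/\nu^2}\,\dot q(s)\,\dd s+F(t),
\end{equation}
where $F$ is a centered Gaussian process with covariance
$\beta^{-1}\gamma\nu^{-2}\e^{-|t-s|/\nu^2}$. The parameters are the friction~$\gamma$,
the memory time~$\nu^2$ and the inverse temperature~$\beta$. One auxiliary variable
turns~\eqref{eq:gle} into a diffusion, known in sampling as third-order Langevin
dynamics. The noise acts on this variable only, and has to pass through the momentum
before it reaches the position.

\paragraph{Longtime behavior.}
Exponential ergodicity for models of this type was obtained with Lyapunov functions
in~\cite{RBT}, and with Villani's theory of hypocoercivity~\cite{Villani} in~\cite{OP}.
Pavliotis, Stoltz and Vaes~\cite{PSV} then proved that equilibrium is approached at a
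rate at least proportional to
\begin{equation}\label{eq:m}
  m:=\min\Bigl(\gamma,\frac1\gamma,\frac{\gamma}{\nu^4}\Bigr),
\end{equation}
and showed on quadratic potentials that this scaling is optimal. Their estimates are the
basis of their analysis of the effective diffusion coefficient. The proof uses a
modified $H^1$ norm with five free coefficients. These must make a $3\times3$ matrix
positive for all $\gamma$ and $\nu$, and they are found in two steps, from the minors of
an auxiliary matrix and then from a system of inequalities between exponents.

The closest later work that we know of is by Wang and Zhu~\cite[Lemma~3.1]{WZ}. In a
study of simulated annealing, they write down an explicit matrix for the same dynamics
and verify its dissipation inequality by direct multiplication. They keep the parameters
fixed, but inspection shows that their constants have the scaling~\eqref{eq:m}. Their
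lemma therefore already shortens the proof of the decay estimate. Its matrix does not
depend on time, and the lemma does not address regularization. We also
mention~\cite{Monmarche} for contraction estimates and~\cite{BLW} for limits on the
speed of convergence of the GLE.

\paragraph{Our contributions.}
Theorems~\ref{thm:reg} and~\ref{thm:decay} below are those of~\cite{PSV}. What we add is
the following.
\begin{itemize}
\item We prove both theorems from one scalar identity, Lemma~\ref{lem:identity}. The
  modified norm is a sum of squares with equal weights, each square is estimated
  separately, and the rate~\eqref{eq:m} results from one use of Young's inequality.
  Decay and regularization are the same inequality, read with a time scale that is
  constant in the first case and proportional to $t$ in the second.
\item For harmonic noise, the resolvent bound of~\cite{PSV} grows as $\gamma^2$ at large
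  friction, and its authors point out that it appears not to be sharp. Our argument
  gives a bound linear in~$\gamma$.
\end{itemize}

Section~\ref{sec:model} contains the model and the statements, Section~\ref{sec:proof}
the proofs, and Section~\ref{sec:conclusions} some closing comments.
Appendix~\ref{app:energy} justifies a standard integration by parts.
Appendix~\ref{app:gl2}, which is not needed for the main theorems, treats harmonic noise.

\section{Model and main results}\label{sec:model}

\subsection{Model}

The position space $\cX$ is either $\R$ or the torus $\R/2\pi\mathbf Z$. We set
\[
  r=\frac{\sqrt\gamma}{\nu},\qquad a=\frac1{\nu^2}.
\]
The Markovian form of~\eqref{eq:gle}, called model GL1 in~\cite{PSV}, is
\begin{equation}\label{eq:sde}
  \dd q=p\,\dd t,\qquad
  \dd p=\bigl(-V'(q)+rz\bigr)\dd t,\qquad
  \dd z=-(rp+az)\,\dd t+\sqrt{2a\beta^{-1}}\,\dd W,
\end{equation}
and its generator is
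\begin{equation}\label{eq:generator}
  \cL=p\,\partial_q-V'\partial_p+r(z\,\partial_p-p\,\partial_z)
      +a\bigl(\beta^{-1}\partial_z^2-z\,\partial_z\bigr).
\end{equation}
The dynamics preserves the probability measure $\mu$ with density proportional to
$\e^{-\beta(V(q)+p^2/2+z^2/2)}$, so $\e^{t\cL}$ is a contraction on $L^2(\mu)$ that
preserves averages. We write $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ for the norm
and inner product of $L^2(\mu)$. The subscript in $L^2_0(\mu)$ and $H^1_0(\mu)$
indicates functions with mean zero, and $\norm{\cdot}_{\cB(E)}$ is the operator norm
on~$E$.

\subsection{Main results}

We work under the hypotheses of~\cite{PSV}, which every smooth potential on the torus
satisfies.

\begin{assumption}\label{ass:V}
The potential $V$ is smooth, $\e^{-\beta V}$ is integrable and
$K:=\sup|V''|<\infty$. The probability measure proportional to $\e^{-\beta V}\dd q$
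satisfies a Poincar\'e inequality with constant $R_\beta>0$: under this measure, the
variance of any $\varphi\in H^1$ is at most $R_\beta^{-1}$ times the mean of
$|\varphi'|^2$.
\end{assumption}

A centered Gaussian measure with variance $\beta^{-1}$ satisfies the same inequality
with constant~$\beta$, and a product measure satisfies it with the smallest constant of
its factors~\cite[Chapter~4]{BGL}. Hence
\begin{equation}\label{eq:poincare}
  \forall h\in H^1_0(\mu),\qquad \rho\,\norm{h}^2\le\norm{\nabla h}^2,
  \qquad \rho:=\min(R_\beta,\beta).
\end{equation}

\begin{theorem}[Hypoelliptic regularization]\label{thm:reg}
Let Assumption~\ref{ass:V} hold and let $\gamma,\nu>0$. Then $\e^{t\cL}$ maps
$L^2_0(\mu)$ into $H^1_0(\mu)$ for every $t>0$. Moreover, there is an inner product
$\iip{\cdot}{\cdot}$ equivalent to that of $H^1(\mu)$, with $\norm{f}^2\le\iip ff$ for
all $f\in H^1(\mu)$, such that
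\[
  \forall h\in L^2_0(\mu),\qquad \iip{\e^{\cL}h}{\e^{\cL}h}\le\norm{h}^2 .
\]
\end{theorem}

\begin{theorem}[$H^1(\mu)$ hypocoercivity]\label{thm:decay}
Let Assumption~\ref{ass:V} hold. There is a constant $C_1>0$, independent of $\gamma$
and $\nu$, such that the inner product of Theorem~\ref{thm:reg} satisfies
\[
  \forall f\in H^1_0(\mu),\quad\forall t\ge0,\qquad
  \iip{\e^{t\cL}f}{\e^{t\cL}f}\le\e^{-2C_1mt}\,\iip ff ,
\]
with $m$ as in~\eqref{eq:m}. In particular
$\norm{\e^{t\cL}}_{\cB(H^1_0(\mu))}\le C_2(\gamma,\nu)\,\e^{-C_1mt}$ for some finite
$C_2(\gamma,\nu)$. One can take for $C_1$ a numerical multiple of
$\rho\,\beta^{-1}(1+K)^{-2}$.
\end{theorem}

For $h\in L^2_0(\mu)$ and $t\ge1$, the two theorems give
$\norm{\e^{t\cL}h}\le\e^{-C_1m(t-1)}\norm h$. The same bound holds for $t\le1$ by
contractivity. Since $m\le1$ and $\cL^{-1}=-\int_0^\infty\e^{t\cL}\dd t$ on
$L^2_0(\mu)$, we obtain estimates whose constants do not depend on $\gamma$ or $\nu$.

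\begin{corollary}
Under Assumption~\ref{ass:V}, for all $\gamma,\nu>0$ and $t\ge0$,
\[
  \norm{\e^{t\cL}}_{\cB(L^2_0(\mu))}\le\e^{C_1}\e^{-C_1mt},\qquad
  \norm{\cL^{-1}}_{\cB(L^2_0(\mu))}\le\frac{\e^{C_1}}{C_1}
  \max\Bigl(\gamma,\frac1\gamma,\frac{\nu^4}{\gamma}\Bigr).
\]
\end{corollary}

\section{Longtime behavior for model GL1}\label{sec:proof}

The proof draws on three existing ideas.
\begin{itemize}
\item Adding a quadratic form in $\nabla h$ to $\norm h^2$ is the method
  of~\cite{Villani}, and letting this form vanish at $t=0$ to obtain regularization is
  due to H\'erau~\cite{Herau}. Both are used in~\cite{OP,PSV}.
\item Squares of mixed derivatives such as $\partial_q+\partial_p$ have been used for
  Langevin dynamics~\cite{Talay,IOS}. For linear drifts, Arnold and Erb~\cite{AE}
  assemble the quadratic form from eigenvectors of the drift matrix.
\item Our choice of directions comes from observer design in control theory.
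  Luenberger~\cite{Luenberger} showed that suitable linear combinations of the state
  obey stable equations, with rates that can be prescribed, forced only by the measured
  output. Large rates absorb Lipschitz perturbations~\cite{GHO}. For us the state is
  $\nabla\e^{t\cL}f$, and the output is its $z$ component.
\end{itemize}

Let $\cC$ be the space of sums of a constant and a smooth compactly supported function.
By truncation and mollification, its elements of mean zero are dense in $L^2_0(\mu)$ and
in $H^1_0(\mu)$. For $f\in\cC$ we write $f_t=\e^{t\cL}f$, and we set
$\cT=\partial_t-\cL$. We use the energy identity
\begin{equation}\label{eq:energy}
  \ddt\norm u^2=2\langle u,\cT u\rangle-\frac{2a}{\beta}\norm{\partial_zu}^2
\end{equation}
for $u=f_t$ and for combinations of the first derivatives of $f_t$. It is justified in
Appendix~\ref{app:energy}.

\subsection{Three damped derivatives}

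From~\eqref{eq:generator} we read off the commutators
\begin{equation}\label{eq:commutators}
  [\partial_z,\cL]=r\,\partial_p-a\,\partial_z,\qquad
  [\partial_p,\cL]=\partial_q-r\,\partial_z,\qquad
  [\partial_q,\cL]=-V''\partial_p .
\end{equation}
Ignore for a moment the term in $V''$, and also the multiples of $\partial_z$, which the
dissipation in~\eqref{eq:energy} controls. Commutation with $\cL$ is then the shift
$r^{-1}\partial_z\mapsto\partial_p\mapsto\partial_q\mapsto0$. Up to a multiple of
$\partial_z$, a combination with geometric coefficients is an eigenvector of this shift,
and its eigenvalue is ours to choose. We choose the eigenvalues $-k/\sigma$ for
$k=1,2,3$, where $\sigma$ is a short time scale.

Given $\sigma\ge0$ and $h\in H^1(\mu)$, we thus define
\[
  x_0=r^{-1}\partial_zh,\qquad x_1=\sigma\,\partial_ph,\qquad x_2=\sigma^2\partial_qh,
\]
and
\[
  y_k=x_2-kx_1+k^2x_0\quad(k=1,2,3),\qquad Y^2=\sum_{k=1}^3\norm{y_k}^2 .
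\]
Three values determine a quadratic polynomial. Explicitly,
$2x_0=y_1-2y_2+y_3$, $2x_1=5y_1-8y_2+3y_3$ and $x_2=3y_1-3y_2+y_3$, so by the
Cauchy--Schwarz inequality
\begin{equation}\label{eq:interpolation}
  \norm{x_j}\le5Y\qquad(j=0,1,2).
\end{equation}

\begin{lemma}\label{lem:identity}
Let $h=f_t$ with $f\in\cC$, and let $\sigma$ depend smoothly on $t$. Then
$\sigma\cT y_k=-ky_k+g_k$, where
\[
  g_k=\bigl(k^3-k^2\sigma a+k\sigma^2r^2\bigr)x_0
      +\dot\sigma\,(2x_2-kx_1)-\sigma^2V''x_1 .
\]
\end{lemma}

\begin{proof}
Since $\cT f_t=0$, the relations~\eqref{eq:commutators} give
\[
  \sigma\cT x_2=2\dot\sigma x_2-\sigma^2V''x_1,\qquad
  \sigma\cT x_1=\dot\sigma x_1+x_2-\sigma^2r^2x_0,\qquad
  \sigma\cT x_0=x_1-\sigma ax_0 .
\]
Add these with weights $1,-k,k^2$, and use $-kx_2+k^2x_1=-ky_k+k^3x_0$.
\end{proof}

The parameters $a$ and $r$ appear in $g_k$ only in front of the dissipated
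derivative~$x_0$, with a coefficient of size at most a multiple of $\omega:=1+a+r^2$.
This dictates the modified norm. With $c=108$, we set
\[
  N_\sigma(h)=\norm h^2+\eps\,\sigma Y^2,\qquad
  \eps=\frac{ar^2}{c^2\beta\,\omega^2},\qquad
  \delta=\frac{1}{4c\sqrt{1+K}} .
\]
Note that $N_0(h)=\norm h^2$. For $\sigma>0$, \eqref{eq:interpolation} shows that
$N_\sigma^{1/2}$ is a Hilbert norm equivalent to that of $H^1(\mu)$. The inner product
of Theorems~\ref{thm:reg} and~\ref{thm:decay} is defined by
\[
  \iip hh:=N_\delta(h)\ge\norm h^2 .
\]

\begin{proposition}\label{prop:main}
Let $h=f_t$ with $f\in\cC$. Take either $\sigma(t)=\delta$ for $t\ge0$, or
$\sigma(t)=\delta t$ for $0\le t\le1$. Then
\begin{equation}\label{eq:main}
  \ddt N_{\sigma(t)}(f_t)\le-\eps\bigl(Y^2+\norm{\partial_zf_t}^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
In both cases $\sigma$ and $\dot\sigma$ lie in $[0,\delta]\subset[0,1]$, so
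by~\eqref{eq:interpolation}
\[
  \norm{g_k}\le27\omega\norm{x_0}+(25\delta+5K\delta^2)\,Y .
\]
We apply~\eqref{eq:energy} to each $y_k$ and discard the last term. Using
Lemma~\ref{lem:identity} and $\sum_k\norm{y_k}\le2Y$, we find
\begin{align*}
  \ddt\bigl(\sigma Y^2\bigr)
  &\le\dot\sigma Y^2+2\sum_{k=1}^3\langle y_k,-ky_k+g_k\rangle\\
  &\le-2Y^2+c\,(\delta+K\delta^2)\,Y^2+c\,\omega\norm{x_0}\,Y
  \;\le\;-Y^2+\tfrac12c^2\omega^2\norm{x_0}^2 .
\end{align*}
The last step uses $c(\delta+K\delta^2)\le\frac12$ and Young's inequality. On the other
hand, \eqref{eq:energy} for $u=f_t$ reads
\[
  \ddt\norm{f_t}^2=-\frac{2ar^2}{\beta}\norm{x_0}^2=-2\eps c^2\omega^2\norm{x_0}^2 .
\]
Adding $\eps$ times the previous inequality gives~\eqref{eq:main}, because
$\norm{\partial_zf_t}=r\norm{x_0}\le\omega\norm{x_0}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decay}: decay in $H^1(\mu)$}

Let $f\in\cC$ have mean zero and take $\sigma=\delta$. By~\eqref{eq:interpolation},
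$\norm{\partial_qf_t}^2+\norm{\partial_pf_t}^2\le50\,\delta^{-4}Y^2$. Since
$\eps\delta\le\beta^{-1}\le\rho^{-1}$, the Poincar\'e inequality~\eqref{eq:poincare}
gives
\[
  \rho\,N_\delta(f_t)\le\norm{\nabla f_t}^2+Y^2
  \le51\,\delta^{-4}\bigl(Y^2+\norm{\partial_zf_t}^2\bigr).
\]
By~\eqref{eq:main} and Gronwall's lemma,
$N_\delta(f_t)\le\exp(-\eps\rho\delta^4t/51)\,N_\delta(f)$. It remains to express $\eps$
in terms of $\gamma$ and $\nu$:
\[
  \frac{1}{c^2\beta\eps}=\frac{\omega^2}{ar^2}\le3\,\frac{1+a^2+r^4}{ar^2}
  =3\Bigl(\frac{\nu^4}{\gamma}+\frac1\gamma+\gamma\Bigr)\le\frac9m .
\]
This proves the decay estimate with $2C_1=\rho\delta^4/(459\,c^2\beta)$. It extends to
$H^1_0(\mu)$ by density, and the bound in $\cB(H^1_0(\mu))$ follows from the equivalence
of the norms.\qed

\subsection{Proof of Theorem~\ref{thm:reg}: hypoelliptic regularization}

Take $\sigma(t)=\delta t$. For $h\in\cC$ and $0<t\le1$, integrating~\eqref{eq:main}
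gives
\begin{equation}\label{eq:reg}
  N_{\delta t}(\e^{t\cL}h)\le N_0(h)=\norm h^2 .
\end{equation}
As $N_{\delta t}^{1/2}$ is equivalent to the $H^1(\mu)$ norm, it follows by density that
$\e^{t\cL}$ maps $L^2_0(\mu)$ into $H^1_0(\mu)$ and that~\eqref{eq:reg} holds on
$L^2_0(\mu)$. The case $t=1$ is the required inequality. For $t>1$, write
$\e^{t\cL}h=\e^{\cL}\bigl(\e^{(t-1)\cL}h\bigr)\in H^1_0(\mu)$.\qed

\begin{remark}
The proof applies with the same constants when $q$, $p$ and $z$ have $d$ components. The
functions $x_j$ and $y_k$ are then $\R^d$-valued, $V''$ becomes the Hessian, and $K$ is
the supremum of its operator norm.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

In this work, we derived the regularization and decay estimates of~\cite{PSV} from the
single inequality~\eqref{eq:main}. The coefficients of our inner product scale with
$\gamma$ and $\nu$ as those in~\cite{PSV} do, but they are not obtained by a search. The
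proof also explains the rate: it is the ratio of the dissipation $ar^2$ to the squared
size $(1+a+r^2)^2$ of the forcing in Lemma~\ref{lem:identity}.

Two limitations remain.
\begin{itemize}
\item The bound on $V''$ is used to absorb the last term of $g_k$, and we do not know
  how to relax it within this argument.
\item We have not optimized the numerical constants, nor the dependence of $C_1$ on $K$
  and $R_\beta$.
\end{itemize}

\appendix

\section{Justification of the energy identity}\label{app:energy}

Let $f\in\cC$, and let $X_t$ be the solution of~\eqref{eq:sde} as a function of its
starting point. The noise is additive and the drift has a bounded Jacobian. The Jacobian
$J_t$ of $X_t$ therefore solves a linear differential equation with bounded
coefficients, and has a deterministic bound on each interval $[0,T]$. It follows that
\[
  f_t=\mathbf E f(X_t)\qquad\text{and}\qquad
  \nabla f_t=\mathbf E\bigl[J_t^{\mathsf T}\nabla f(X_t)\bigr]
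\]
are bounded and continuous on $[0,T]\times\cX\times\R^2$.

The backward Kolmogorov equation $\cT f_t=0$ holds in the sense of distributions.
Indeed, it holds classically when the drift is cut off outside a large ball, and the
corresponding solutions converge boundedly to $f_t$ as the ball grows. H\"ormander's
theorem~\cite[Theorem~1.1]{Hormander} states that, if smooth real vector fields
$Z_0,Z_1$ and their iterated brackets span the tangent space at every point, then every
distributional solution of $(Z_1^2+Z_0)u=0$ is smooth. By~\eqref{eq:commutators} this
applies to $\cL-\partial_t$ with $Z_1=\sqrt{a/\beta}\,\partial_z$, so $f_t$ is smooth
for $t>0$.

Now let $u$ be $f_t$, or a combination of its first derivatives with coefficients
polynomial in $t$. By~\eqref{eq:commutators} and the bound on $V''$, both $u$ and
$\cT u$ are bounded on $[0,T]$, which is all that the next lemma requires.

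\begin{lemma}
Let $u$ be bounded and continuous on $[0,T]\times\cX\times\R^2$ and smooth for $t>0$,
with $\cT u$ bounded. Then $t\mapsto\norm u^2$ is absolutely continuous on $[0,T]$,
and~\eqref{eq:energy} holds for almost every $t$.
\end{lemma}

\begin{proof}
Let $\chi_n=\chi(\cdot/n)$, where $\chi$ is a smooth, compactly supported, radially
nonincreasing function of the unbounded variables, equal to $1$ near the origin.
Multiply the identity $\cT(u^2)=2u\,\cT u-2a\beta^{-1}(\partial_zu)^2$ by $\chi_n$ and
integrate. For $0\le s\le t\le T$, this gives
\[
  \Bigl[\int\chi_nu^2\,\dd\mu\Bigr]_s^t
  =\int_s^t\!\!\int\Bigl(u^2\cL^*\chi_n+2\chi_nu\,\cT u
  -\frac{2a}{\beta}\chi_n(\partial_zu)^2\Bigr)\dd\mu\,\dd\tau .
\]
Here $\cL^*$ is the formal adjoint of $\cL$ in $L^2(\mu)$, obtained by changing the sign
of the first three terms in~\eqref{eq:generator}. Its coefficients grow at most
linearly, so $\cL^*\chi_n$ is bounded uniformly in $n$ and tends to zero pointwise. Let
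$n\to\infty$, using monotone convergence for the last term and dominated convergence for
the others.
\end{proof}

\section{Longtime behavior for model GL2}\label{app:gl2}

The harmonic noise model GL2 of~\cite{PSV} has two auxiliary variables and a further
parameter $\alpha>0$. In this appendix $r=\sqrt\gamma/\nu$, $b=\alpha/\nu^2$,
$a=\alpha^2/\nu^2$ and
\[
  \cL=p\,\partial_q-V'\partial_p+r(z_1\partial_p-p\,\partial_{z_1})
  +b(z_2\partial_{z_1}-z_1\partial_{z_2})
  +a\bigl(\beta^{-1}\partial_{z_2}^2-z_2\partial_{z_2}\bigr).
\]
The measure $\mu$ has one more Gaussian factor. The inequality~\eqref{eq:poincare} and
Appendix~\ref{app:energy} carry over, with $\partial_{z_2}$ in place of $\partial_z$
in~\eqref{eq:energy}. The symbol $\lesssim$ hides constants that depend only on $K$,
$R_\beta$ and $\beta$.

\begin{proposition}
Under Assumption~\ref{ass:V}, for all $\gamma,\nu,\alpha>0$,
\[
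  \norm{\cL^{-1}}_{\cB(L^2_0(\mu))}\lesssim M:=
  \max\Bigl(\gamma,\ \frac1\gamma,\ \frac{\nu^4}{\gamma},\
  \frac{\nu^8}{\alpha^4\gamma},\ \frac{\gamma\nu^4}{\alpha^4}\Bigr).
\]
\end{proposition}

The bound in~\cite[Appendix~B]{PSV} has the two entries $\gamma/\alpha^2$ and
$\gamma^2\nu^2/\alpha^4$ in place of the last one. Since
$\gamma\nu^4/\alpha^4=(\gamma^2\nu^2/\alpha^4)^{2/3}(\nu^8/(\alpha^4\gamma))^{1/3}$,
our bound is never larger, up to a constant. It is linear in $\gamma$ as
$\gamma\to\infty$, which is the growth reported there for quadratic potentials.

\begin{proof}
Let $f\in\cC$ have mean zero, let $\sigma=\delta t$ on $[0,1]$ with $\delta\le1$, and
set
\[
  x_0=\frac{\partial_{z_2}f_t}{rb},\qquad
  x_1=\frac{\sigma}{r}\,\partial_{z_1}f_t,\qquad
  x_2=\sigma^2(\partial_pf_t+r^2x_0),\qquad
  x_3=\sigma^3\partial_qf_t .
\]
Differentiating the equation $\cT f_t=0$ gives
\begin{align*}
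  \sigma\cT x_0&=x_1-\sigma ax_0,&
  \sigma\cT x_1&=x_2+\delta x_1-\sigma^2(r^2+b^2)x_0,\\
  \sigma\cT x_2&=x_3+2\delta x_2-\sigma^3ar^2x_0,&
  \sigma\cT x_3&=3\delta x_3-\sigma^2V''x_2+\sigma^4r^2V''x_0 .
\end{align*}
Let $y_k=x_3-kx_2+k^2x_1-k^3x_0$ for $k=1,\dots,4$, let $Y^2=\sum_k\norm{y_k}^2$, and let
$\omega=1+a+r^2+b^2+ar^2$. Four values determine a cubic polynomial, so there is a
numerical constant $c'$ such that $\norm{x_j}\le c'Y$ and
\[
  \norm{\sigma\cT y_k+ky_k}\le c'(1+K)\,\omega\norm{x_0}+c'(\delta+K\delta^2)\,Y .
\]
For $\delta$ small in terms of $K$, the computation in Proposition~\ref{prop:main} gives
$\ddt(\sigma Y^2)+Y^2\lesssim\omega^2\norm{x_0}^2$. Hence
$\int_0^1Y^2\,\dd t\lesssim I:=\omega^2\int_0^1\norm{x_0}^2\dd t$. Since $rb\le\omega$
and $r^2\le\omega$,
\begin{equation}\label{eq:gl2}
  \int_{1/2}^1\Bigl(\norm{\partial_qf_t}^2+\norm{\partial_pf_t}^2
  +\norm{\partial_{z_2}f_t}^2+r^{-2}\norm{\partial_{z_1}f_t}^2\Bigr)\dd t\lesssim I .
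\end{equation}

To remove the factor $r^{-2}$ we use one more derivative, damped at rate $r$. The
function $u=r^{-1}\partial_{z_1}f_t-rx_0$ satisfies
\[
  \cT u=-ru+g,\qquad g=\partial_pf_t+(ar-b^2-r^2)x_0 .
\]
Both $r$ and $|ar-b^2-r^2|$ are at most $\omega$, so
$\int_{1/2}^1(\norm u^2+\norm g^2)\,\dd t\lesssim I$ by~\eqref{eq:gl2}. With
$s=t-\frac12\in[0,\frac12]$, the energy identity and Young's inequality give
\[
  \ddt\bigl(rs^2\norm u^2\bigr)
  \le(2rs-2r^2s^2)\norm u^2+2rs^2\norm u\norm g
  \le-r^2s^2\norm u^2+2\norm u^2+2\norm g^2 .
\]
Integrating over $[\frac12,1]$ yields $\int_{3/4}^1\norm{ru}^2\dd t\lesssim I$. As
$\partial_{z_1}f_t=ru+r^2x_0$, we conclude that
$\int_{3/4}^1\norm{\nabla f_t}^2\dd t\lesssim I$.

Since $\norm{f_t}$ is nonincreasing, \eqref{eq:poincare} and~\eqref{eq:energy} now give
\[
  \norm{f_1}^2\lesssim I=\frac{\beta\,\omega^2}{2ar^2b^2}
  \bigl(\norm f^2-\norm{f_1}^2\bigr).
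\]
The numbers $a^2r^4$, $b^4$, $a^2$, $1$ and $r^4$, divided by
$ar^2b^2=\alpha^4\gamma/\nu^8$, are the five entries of $M$. Thus
$\norm{f_1}^2\lesssim M(\norm f^2-\norm{f_1}^2)$. By density and because $M\ge1$, the
norm $\theta=\norm{\e^{\cL}}_{\cB(L^2_0(\mu))}$ satisfies $1-\theta^2\gtrsim1/M$.
Finally,
$\norm{\cL^{-1}}_{\cB(L^2_0(\mu))}\le\sum_{n\ge0}\theta^n\le2/(1-\theta^2)\lesssim M$.
\end{proof}

\end{document}
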